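\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[top=1in,bottom=1.25in,left=1.1in,right=1.1in]{geometry}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bfn}{\mathbf n}
\newcommand{\bftau}{\boldsymbol\tau}
\newcommand{\bfphi}{\boldsymbol\phi}
\newcommand{\bfeps}{\boldsymbol\varepsilon}
\newcommand{\Dt}{\mathrm D_t}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sol}{\mathcal S}
\newcommand{\CC}{\mathcal C}
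\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[The inviscid limit in rough domains]{The inviscid limit with Navier boundary conditions\\ in irregular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the planar Navier--Stokes equations with Navier boundary conditions in bounded simply connected domains of class $C^{1,\beta}$, whose curvature is only a distribution. For $\beta>\frac12$ and $2<p<\frac1{1-\beta}$ we bound the velocity in $W^{1,p}$ uniformly for small viscosity, and we prove strong convergence in this space to a solution of the Euler equations. The bounds are also uniform with respect to the domain, so that roughness and viscosity may tend to zero at unrelated speeds. The lower bound for $\beta$ and the upper bound for $p$ are optimal. At $\beta=\frac12$ the Navier condition can already turn into the no-slip condition.
\end{abstract}

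\maketitle

\section{Introduction}

Given a viscosity $\nu>0$ and an initial velocity $\bfu_0$, let $\bfu^\nu$ solve the Navier--Stokes system
\begin{align}\label{eq:NS}
\partial_t\bfu+(\bfu\cdot\nabla)\bfu-\nu\Delta\bfu+\nabla\pi=0,\qquad\Div\bfu=0,\qquad\bfu(0)=\bfu_0,
\end{align}
in a bounded simply connected domain $\Omega\subset\R^2$. Our goal is a regularity theory which survives the limit $\nu\to0$. It consists of the estimate
\begin{align}\label{eq:aim}
\sup_{0\le t\le T}\|\bfu^\nu(t)\|_{W^{1,p}(\Omega)}\le c,
\end{align}
with $c$ independent of $\nu$, and of the convergence
\begin{align}\label{eq:aim'}
\sup_{0\le t\le T}\|\bfu^\nu(t)-\bfu(t)\|_{W^{1,p}(\Omega)}\to0
\end{align}
to a solution $\bfu$ of the Euler equations. Under the no-slip condition both statements are false in general. Even convergence in $L^2$ is then a well-known open problem, see Kato \cite{Ka} and the survey \cite{MM}.

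The picture changes if the fluid may slip. Navier's condition with a friction coefficient $\alpha\geq0$ reads
\begin{align}\label{eq:navier}
\bfu\cdot\bfn=0,\qquad\big((\nabla\bfu+\iota\nabla\bfu^\top)\bfn+\alpha\bfu\big)\cdot\bftau=0\qquad\text{on }\partial\Omega,
\end{align}
where $\bfn$ is the outer normal and $\bftau$ the positively oriented tangent. The choice $\iota=1$ corresponds to the physical stress and $\iota=0$ is the version used in \cite{BS}. We treat both. On a smooth boundary with curvature $\kappa$, the second condition prescribes the vorticity $\omega=\curl\bfu$:
\begin{align}\label{eq:wall}
\omega=\big((1+\iota)\kappa-\alpha\big)\,\bfu\cdot\bftau\qquad\text{on }\partial\Omega.
\end{align}
Clopeau, Mikeli\'c and Robert \cite{CMR} combined \eqref{eq:wall} with the maximum principle and obtained the inviscid limit for bounded vorticity. Extensions are given in \cite{LNP,Ke}, and strong convergence of the vorticity is studied in \cite{De}. For the energy method and the three-dimensional case see \cite{IP,MR}, and for the quarter plane see \cite{GW}. In all these works the curvature is bounded, at least piecewise. The closest result for rough walls is due to G\'erard-Varet, Lacave, Nguyen and Rousset \cite{GLNR}. They consider smooth periodic corrugations of wavelength $\varepsilon$ and amplitude $\varepsilon^{1+\beta}$, $\beta>0$, and justify the limit $\varepsilon,\nu\to0$ under conditions which tie $\nu$ to $\varepsilon$.

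Much less regularity is needed for the two problems at either end of the limit. For the steady Stokes system with Navier boundary conditions, Breit and Schwarzacher \cite{BS} prove $W^{1,p}$-estimates, $p>2$, if the boundary is of class $W^{2-1/p,p}$. This covers $C^{1,\beta}$-domains with $\beta>1-\frac1p$. For the Euler equations, Agrawal and Nahmod \cite{AN} prove uniqueness of solutions with bounded vorticity in $C^{1,\beta}$-domains with $\beta>\frac12$. In such domains the classical approaches to the inviscid limit break down. The wall vorticity \eqref{eq:wall} is a distribution of negative order, so the maximum principle gives nothing. The gradient of the Euler flow may have no more than a fixed finite integrability, so the energy method does not close.

In Theorems \ref{thm:uniform} and \ref{thm:limit} we show that the H\"older regularity which suffices for the steady linear problem also suffices for the nonlinear problem at all large Reynolds numbers. Suppose that $\partial\Omega\in C^{1,\beta}$ and $\omega_0=\curl\bfu_0\in L^p(\Omega)$, where
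\begin{align}\label{eq:range}
\tfrac12<\beta<1,\qquad 2<p<\tfrac1{1-\beta}.
\end{align}
Then there is $\sigma>0$ such that, for every $T>0$ and all small $\nu$,
\begin{align}\label{eq:main}
\sup_{0\le t\le T}\|\omega^\nu(t)\|_{L^p(\Omega)}\le\|\omega_0\|_{L^p(\Omega)}+c\,\nu^\sigma .
\end{align}
This yields \eqref{eq:aim}. It also yields \eqref{eq:aim'} along subsequences, and for the whole family if $\omega_0$ is bounded. The constants depend on $\Omega$ only through its $C^{1,\beta}$-character. Hence, for $\beta>\frac12$, no relation between roughness and viscosity is needed (Theorem \ref{thm:joint}).

The proof starts from a geometric reading of \eqref{eq:wall}. The product $\kappa\,\bfu\cdot\bftau$ is the rate at which the tangent turns along the path of a particle on the wall. For free surfaces this is a classical observation, see \cite{LH}. So the wall vorticity is large, but it is the material derivative of a H\"older continuous angle. To use the resulting cancellation we lift the boundary values in the form $\nu\Delta\theta$, where $\theta$ solves an advection--diffusion equation driven by $\bfu$ itself. The error is the commutator of the material derivative with the Laplacian. It has divergence form and contains only first derivatives of $\bfu$. We control it by duality and a weighted gradient estimate. The outcome is that a corrugation of wavelength $\ell$ and slope $\ell^\beta$ generates vorticity of size at most $\ell^{\beta-1/2-\varepsilon}$ in $L^2$, whatever the viscosity. These contributions are summable if $\beta>\frac12$.

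\subsection{Optimality of the assumptions on the boundary}
Neither $\beta>\frac12$ nor $p<\frac1{1-\beta}$ can be relaxed in \eqref{eq:range}, even for data supported away from the wall. Weak solutions are defined in Section \ref{sec:weak}.

\begin{proposition}\label{prop:sharp}
Let $\beta\in[\frac12,1)$ and $p=\frac1{1-\beta}$. There is a bounded simply connected $C^{1,\beta}$-domain $\Omega$ with the following properties.
\begin{enumerate}
\item Every $\bfw\in W^{1,p}(\Omega)$ with $\bfw\cdot\bfn=0$ on $\partial\Omega$ vanishes on $\partial\Omega$.
\item Let $\bfu_0\in C_c^\infty(\Omega)$ be solenoidal with $\int_\Omega(|u_0^1|^2-|u_0^2|^2)\dd x\neq0$. Then, for all $T>0$ and all bounded $\alpha\ge0$, we have $\|\nabla\bfu^\nu\|_{L^2(0,T;L^p(\Omega))}\to\infty$ as $\nu\to0$.
\end{enumerate}
\end{proposition}

For $\beta=\frac12$, part (a) says that in this domain the Navier problem \emph{is} the no-slip problem. Convergence in $L^2$ for all $C^{1,1/2}$-domains would therefore include a case of the open problem above, and we make no claim about it. Domains as in (a) go back to Filonov \cite{Fi}, see also \cite{Co}. The same exponent is critical for the rugosity effect in homogenisation \cite{CLS}. The moment in (b) is familiar from \cite{DS}.

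\begin{proof}
Let $\D$ be the unit disc and $\Omega=\Phi(\D)$, where $\Phi'(z)=\exp\big(\delta\sum_{k\ge0}2^{-k\beta}z^{2^k}\big)$. For small $\delta>0$ we have $|\Phi'-1|\le\frac12$, so $\Phi$ is injective on $\overline\D$. The lacunary series is of class $C^\beta$. The tangent at $\Phi(e^{it})$ has the angle $t+\frac\pi2+\vartheta(t)$, where $\vartheta(t)=\delta\sum_k2^{-k\beta}\sin(2^kt)$. Write $\Delta_h\vartheta(t)=\vartheta(t+h)-\vartheta(t)$.

We claim that $m(t):=\int_\R|\Delta_h\vartheta(t)|^p|h|^{-p}\dd h=\infty$ for every $t$. Take a Schwartz function $\zeta$ such that $\int\zeta(y)e^{i\xi y}\dd y$ equals $1$ for $\xi=1$ and vanishes for $\xi\notin(\frac12,2)$. Then
\[
\Big|\int_\R\Delta_{2^{-k}y}\vartheta(t)\,\zeta(y)\dd y\Big|=\tfrac\delta2\,2^{-k\beta}\qquad\text{for all }k\geq0 .
\]
Since $\beta p=p-1$, H\"older's inequality gives
\[
0<c\le\int_\R\frac{|\Delta_h\vartheta(t)|^p}{|h|^p}\,|2^kh|^p\,|\zeta(2^kh)|\dd h .
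\]
If $m(t)$ were finite, the right-hand side would tend to $0$ by dominated convergence. This proves the claim. Now regard the trace of $\bfw$ as a function of $t$. As $\bfw(t+h)\cdot\bfn(t+h)=0$, for $|h|\le1$ we have
\[
|\bfw(t+h)-\bfw(t)|\ge|\bfw(t)\cdot\bfn(t+h)|=|\bfw(t)|\,|\sin(h+\Delta_h\vartheta(t))|\ge|\bfw(t)|\big(\tfrac12|\Delta_h\vartheta(t)|-|h|\big).
\]
The trace belongs to $W^{1-1/p,p}$, so $m(t)<\infty$ for almost every $t$ with $\bfw(t)\ne0$. This proves (a).

Suppose that (b) fails. By (a), a sequence $\bfu^\nu$ with $\nu\to0$ is bounded in $L^2(0,T;W_0^{1,2}(\Omega))$. By the Aubin--Lions lemma a subsequence converges in $L^2((0,T)\times\Omega)$ to some $\bfv\in L^2(0,T;W^{1,2}_0(\Omega))$. This field solves the Euler equations in distributions, is weakly continuous in $L^2$, and satisfies $\bfv(0)=\bfu_0$ and $\|\bfv(t)\|_{L^2}\le\|\bfu_0\|_{L^2}$. Hence $\bfv(t)\to\bfu_0$ in $L^2$ as $t\to0$. We test with $\nabla^\perp(\chi_\varepsilon x_1x_2)$, where $\chi_\varepsilon\in C_c^\infty(\Omega)$ equals $1$ outside the $\varepsilon$-neighbourhood of $\partial\Omega$ and $|\nabla\chi_\varepsilon|\le c/\varepsilon$. The field $\nabla^\perp(x_1x_2)=(-x_1,x_2)$ is a gradient. Using Hardy's inequality for the term with $\nabla\chi_\varepsilon$, we get as $\varepsilon\to0$
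\begin{align*}
\int_\Omega\bfv\cdot\nabla^\perp(\chi_\varepsilon x_1x_2)\dd x&=-\int_\Omega\chi_\varepsilon x_1x_2\curl\bfv\dd x\to\int_\Omega\bfv\cdot\nabla^\perp(x_1x_2)\dd x=0,\\
\int_\Omega(\bfv\cdot\nabla)\bfv\cdot\nabla^\perp(\chi_\varepsilon x_1x_2)\dd x&=\int_\Omega\curl\bfv\;\bfv\cdot\nabla(\chi_\varepsilon x_1x_2)\dd x\to\int_\Omega\big(|v^1|^2-|v^2|^2\big)\dd x
\end{align*}
in $L^1(0,T)$. So the last integral vanishes for almost every $t$. Letting $t\to0$ gives a contradiction.
\end{proof}

\subsection{Plan of the paper}
Section \ref{sec:prelim} describes the domains and the solutions, and provides two estimates for advection--diffusion equations. The core of the paper is Section \ref{sec:linear}, where we estimate the vorticity for a given velocity field. The nonlinear problem and the inviscid limit follow in Section \ref{sec:nonlinear}. Appendix \ref{sec:app} contains a compactness result for varying domains.

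\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We identify $\R^2$ with $\mathbb C$. We set $\nabla^\perp=(-\partial_2,\partial_1)$, $\curl\bfu=\partial_1u^2-\partial_2u^1$ and $\bfeps(\bfu)=\frac12(\nabla\bfu+\nabla\bfu^\top)$. The norms of $L^p(\Omega)$ and $W^{k,p}(\Omega)$ are denoted by $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$. The symbol $\lesssim$ indicates an inequality up to a constant factor, which never depends on $\nu$. We omit the measure in integrals when it is clear from the context.

\subsection{Parametrisation of domains}
\begin{definition}\label{def:class}
Let $\beta\in(0,1)$ and $K\ge1$. A domain $\Omega$ belongs to $\CC(\beta,K)$ if there is a conformal map $\Phi$ of $\D$ onto $\Omega$ which extends injectively to $\overline\D$ and satisfies
\[
\big|\log|\Phi'(z)|\big|\le K,\qquad|\Phi''(z)|\le K(1-|z|)^{\beta-1}\qquad\text{for }z\in\D.
\]
We call $\Omega$ smooth if in addition $\Phi\in C^\infty(\overline\D)$.
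\end{definition}

The bounds imply that $\Phi'$ is bounded in $C^\beta(\overline\D)$ in terms of $\beta$ and $K$. Conversely, every bounded simply connected $C^{1,\beta}$-domain belongs to $\CC(\beta,K)$ for some $K$, by the Kellogg--Warschawski theorem \cite[Section 3.3]{Po} and Cauchy's estimate. We set
\[
\Psi=\Phi^{-1},\qquad\varrho=1-|\Psi|,\qquad\vartheta=(\arg\Phi')\circ\Psi .
\]
The function $\vartheta$ is harmonic and $|\nabla\vartheta|\lesssim\varrho^{\beta-1}$. The tangent at $\Phi(e^{it})$ has the angle $t+\frac\pi2+\vartheta$. So in a smooth domain
\begin{align}\label{eq:kappa}
\kappa=\bftau\cdot\nabla\vartheta+|\Psi'|\qquad\text{on }\partial\Omega.
\end{align}

\begin{lemma}\label{lem:domain}
Let $\Omega\in\CC(\beta,K)$ with $\beta>\frac12$. The following hold with constants depending on $\Omega$ only through $\beta$ and $K$.
\begin{enumerate}
\item For $w\in W^{1,2}(\Omega)$ and $0<\ell\le1$,
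\[
\int_{\partial\Omega}w^2+\int_\Omega\varrho^{2\beta-2}w^2+\ell\int_\Omega\frac{w^2}{(\ell+\varrho)^2}\lesssim\|w\|_2\|w\|_{1,2}.
\]
\item For $2\le p<\frac1{1-\beta}$, the map $\psi\mapsto\psi\circ\Phi$ is an isomorphism from $W^{2,p}(\Omega)$ onto $W^{2,p}(\D)$. If $\psi\in W^{1,2}_0(\Omega)$ and $\Delta\psi\in L^p(\Omega)$, then $\|\psi\|_{2,p}\lesssim\|\Delta\psi\|_p$. For $p>2$ also $\|\nabla\psi\|_\infty\lesssim\|\Delta\psi\|_p$.
\item If $\Omega$ is smooth, $w$ is Lipschitz and $\delta>0$, then
\[
\Big|\int_{\partial\Omega}\kappa w^2\Big|\le\delta\|\nabla w\|_2^2+c(\delta)\|w\|_2^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In the disc, $\int_{|z|=r}w^2\lesssim\|w\|_2\|w\|_{1,2}$ uniformly for $\frac12\le r\le1$. We integrate this in $r$ against the weights in (a). They are integrable in $\varrho$, since $\beta>\frac12$, and bounded for $\varrho\ge\frac12$. A change of variables gives (a).

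For $\hat\psi=\psi\circ\Phi$ we have $|\nabla^2\psi|\circ\Phi\lesssim|\nabla^2\hat\psi|+(1-|z|)^{\beta-1}|\nabla\hat\psi|$, and likewise in the other direction. The last term is bounded in $L^p$ by the $W^{2,p}$-norm of $\hat\psi$. For $p=2$ this follows from (a). For $p>2$ it follows from Sobolev's embedding and $(1-|z|)^{\beta-1}\in L^p(\D)$. Since $\Delta\hat\psi=|\Phi'|^2(\Delta\psi)\circ\Phi$, the Calder\'on--Zygmund estimate in $\D$ gives (b).

By \eqref{eq:kappa}, Stokes' theorem and (a),
\[
\Big|\int_{\partial\Omega}\kappa w^2\Big|\lesssim\Big|\int_\Omega\nabla(w^2)\cdot\nabla^\perp\vartheta\Big|+\int_{\partial\Omega}w^2\lesssim\|w\|_2^{1/2}\|w\|_{1,2}^{3/2}.
\]
Young's inequality gives (c).
\end{proof}

\subsection{Weak solutions}\label{sec:weak}
Let $L^2_{\Div}(\Omega)=\nabla^\perp W^{1,2}_0(\Omega)$ be the space of solenoidal fields with vanishing normal trace, and let $V(\Omega)=L^2_{\Div}(\Omega)\cap W^{1,2}(\Omega)$. Lemma \ref{lem:domain}(b) shows that, under \eqref{eq:range},
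\begin{align}\label{eq:divcurl}
\|\bfu\|_\infty+\|\bfu\|_{1,p}\lesssim\|\curl\bfu\|_p\qquad\text{for }\bfu\in L^2_{\Div}(\Omega).
\end{align}
Let $0\le\alpha\in L^\infty(\partial\Omega)$ and $\bfu_0\in L^2_{\Div}(\Omega)$. A \emph{weak solution} of \eqref{eq:NS}, \eqref{eq:navier} is a field $\bfu\in C([0,T];L^2_{\Div}(\Omega))\cap L^2(0,T;V(\Omega))$ with $\bfu(0)=\bfu_0$ and
\begin{align}\label{eq:weak}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\bfu\cdot\bfphi+\int_\Omega(\bfu\cdot\nabla)\bfu\cdot\bfphi+\nu\int_\Omega(\nabla\bfu+\iota\nabla\bfu^\top):\nabla\bfphi+\nu\int_{\partial\Omega}\alpha\,\bfu\cdot\bfphi=0
\end{align}
for all $\bfphi\in V(\Omega)$. For $\nu=0$ this defines weak solutions of the Euler equations. For $\nu>0$ there is exactly one weak solution in every bounded Lipschitz domain, and its $L^2$-norm does not increase. This follows in the usual way from Galerkin's method and the inequalities of Korn and Ladyzhenskaya. Suppose that $\Omega$, $\alpha$ and $\bfu_0$ are smooth and that $\bfu_0$ satisfies \eqref{eq:navier}. Then the solution belongs to $C([0,T];W^{2,2}(\Omega))$, see \cite{CMR,Ke}, and it is smooth on $(0,T]\times\overline\Omega$ by the standard bootstrap argument.

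\subsection{A weighted gradient estimate}\label{sec:gradient}
From here to the end of Section \ref{sec:linear} we assume the following.
\begin{enumerate}[label={\bf(H)}]
\item\label{H} The domain $\Omega\in\CC(\beta,K)$ is smooth, $\beta>\frac12$ and $0<\nu\le1$. The field $\bfu\in C^\infty([0,T]\times\overline\Omega)$ is solenoidal and tangent to $\partial\Omega$, and $\|\bfu(t)\|_\infty+\|\nabla\bfu(t)\|_2\le M$ for all $t$, where $M\geq1$.
\end{enumerate}
Constants may depend on $\beta$, $K$, $M$, an upper bound for $T$ and the exponents in the statements. They do not depend on any higher regularity of $\Omega$ or $\bfu$. We write
\[
\Dt=\partial_t+\bfu\cdot\nabla,\qquad\LL=\Dt-\nu\Delta .
\]
The next lemma is uniform in $\nu$ because we keep the material derivative intact. The treatment of the elliptic part follows the method of Cianchi and Maz'ya \cite{CM}.

\begin{lemma}\label{lem:gradient}
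Let $W:[0,\infty)\to[0,1]$ be smooth with $0\le yW'(y)\le mW(y)$ for some $m\geq0$. Let $\theta$ be smooth on $[t_0,t_1]\times\overline\Omega$ with $\LL\theta=f$, $|\theta|\le4$ and $\theta=0$ on $\partial\Omega$. Then $q:=\nu|\nabla\theta|^2$ satisfies
\[
\int_{t_0}^{t_1}\!\!\int_\Omega\big(q^2+|\nu\nabla^2\theta|^2\big)W(q)\lesssim\int_\Omega q(t_0)+\int_{t_0}^{t_1}\!\!\int_\Omega\big(1+|\nabla\bfu|^2+f^2\big)W(q),
\]
with a constant that depends on $W$ only through $m$.
\end{lemma}

\begin{proof}
Let $H(y)=\int_0^yW$, so that $0\le H(y)\le y$. We abbreviate $W=W(q)$ and set $\mathcal D=\int_\Omega W|\nu\nabla^2\theta|^2$. We have
\[
\Dt q=2\nu\nabla\theta\cdot\nabla\Dt\theta-2\nu\nabla\bfu:(\nabla\theta\otimes\nabla\theta).
\]
As $\bfu$ is tangent, $\Dt\theta=\nu\Delta\theta+f$ vanishes on $\partial\Omega$. Therefore
\begin{align}\label{eq:g1}
\frac{\mathrm d}{\mathrm dt}\int_\Omega H(q)\le-2\nu\int_\Omega\Div(W\nabla\theta)\,(\nu\Delta\theta+f)+2\int_\Omega|\nabla\bfu|\,qW .
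\end{align}
On $\partial\Omega$ we have $\nabla\theta=\partial_{\bfn}\theta\,\bfn$ and $\Delta\theta-\bfn\cdot\nabla^2\theta\,\bfn=\kappa\,\partial_{\bfn}\theta$. Two integrations by parts give
\begin{align*}
\nu^2\int_\Omega\Div(W\nabla\theta)\Delta\theta&=\nu^2\int_\Omega\big(W|\nabla^2\theta|^2+2\nu W'(q)|\nabla^2\theta\,\nabla\theta|^2\big)+\nu\int_{\partial\Omega}\kappa\,qW\\
&\ge\mathcal D+\nu\int_{\partial\Omega}\kappa\,qW .
\end{align*}
The assumption $yW'\le mW$ implies the pointwise bounds
\[
|\Div(W\nabla\theta)|\lesssim W|\nabla^2\theta|,\qquad|\Div(qW\nabla\theta)|\lesssim qW|\nabla^2\theta|,\qquad\big|\nabla\sqrt{qW}\big|^2\lesssim\nu W|\nabla^2\theta|^2 .
\]
By the third bound and Lemma \ref{lem:domain}(c) with $w=\sqrt{qW}$, we have $\nu|\int_{\partial\Omega}\kappa qW|\le\frac14\mathcal D+c\int_\Omega qW$. With the first bound and Young's inequality, \eqref{eq:g1} becomes
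\begin{align}\label{eq:g2}
\frac{\mathrm d}{\mathrm dt}\int_\Omega H(q)+\mathcal D\le c\int_\Omega f^2W+c\int_\Omega(1+|\nabla\bfu|)\,qW .
\end{align}
Finally, the second bound and $|\theta|\le4$ give
\[
\int_\Omega q^2W=-\nu\int_\Omega\theta\Div(qW\nabla\theta)\lesssim\Big(\int_\Omega q^2W\Big)^{1/2}\mathcal D^{1/2},
\]
that is, $\int_\Omega q^2W\lesssim\mathcal D$. Hence the last term in \eqref{eq:g2} is at most $\frac12\mathcal D+c\int_\Omega(1+|\nabla\bfu|^2)W$. Integration in time completes the proof.
\end{proof}

\subsection{The dual problem}\label{sec:dual}
For $\xi\in C_c^\infty(\Omega)$ let $\eta$ be the solution of the backward problem
\begin{align}\label{eq:dual}
\Dt\eta+\nu\Delta\eta=0\quad\text{in }(0,T)\times\Omega,\qquad\eta=0\quad\text{on }\partial\Omega,\qquad\eta(T)=\xi .
\end{align}
It is smooth on $[0,T]\times\overline\Omega$. We denote its flux through the wall by $j=-\nu\partial_{\bfn}\eta$. For smooth $h$, Green's formula reads
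\begin{align}\label{eq:green}
\frac{\mathrm d}{\mathrm dt}\int_\Omega h\eta=\int_{\partial\Omega}hj+\int_\Omega\eta\,\LL h .
\end{align}
For $1\le r\le\infty$ we have the standard bounds
\begin{align}\label{eq:basic}
\|\eta(t)\|_r\le\|\xi\|_r,\qquad2\nu\int_0^T\|\nabla\eta\|_2^2\le\|\xi\|_2^2,\qquad\int_0^T\!\!\int_{\partial\Omega}|j|\le\|\xi\|_1 .
\end{align}
If $\xi\ge0$, then $j\ge0$ and the last bound is \eqref{eq:green} with $h=1$. The general case follows by comparison with smooth majorants of $|\xi|$.

\begin{lemma}\label{lem:dual}
Let $|\xi|\le1$, $0<s\le T/2$, $I_s=[T-2s,T-s/2]$ and $0<\ell\le1$. Then
\begin{align}
\int_{I_s}\int_\Omega\nu^2|\nabla\eta|^4&\lesssim s^{-1},\label{eq:d1}\\
\int_{I_s}\int_{\partial\Omega}|j|&\lesssim(\nu s)^{1/4},\label{eq:d2}\\
\int_{I_s}\Big\|\frac{\nu\nabla\eta}{\ell+\varrho}\Big\|_2&\lesssim\ell^{-1/2}\|\xi\|_2 .\label{eq:d3}
\end{align}
\end{lemma}

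\begin{proof}
Let $A=\|\xi\|_2\lesssim1$. By \eqref{eq:basic} there is $t_*\in[T-s/2,T]$ with $\nu\|\nabla\eta(t_*)\|_2^2\le A^2/s$. We reverse time and apply Lemma \ref{lem:gradient}, starting at $t_*$, with drift $-\bfu$, $W=1$ and $f=0$. This gives
\begin{align}\label{eq:d4}
\int_{I_s}\int_\Omega\big(\nu^2|\nabla\eta|^4+|\nu\nabla^2\eta|^2\big)\lesssim\frac{A^2}s+s\lesssim\frac1s,
\end{align}
which contains \eqref{eq:d1}. Testing \eqref{eq:dual} with $\nu\Delta\eta$ gives a second estimate,
\begin{align}\label{eq:d5}
\int_{I_s}\|\nu\Delta\eta\|_2^2\le\nu\|\nabla\eta(t_*)\|_2^2+\int_0^T\|\bfu\cdot\nabla\eta\|_2^2\lesssim A^2\Big(\frac1s+\frac1\nu\Big).
\end{align}
Let $R(t)=\|\nu\nabla\eta\|_2\|\nu\nabla\eta\|_{1,2}$. By Lemma \ref{lem:domain}(b) and \eqref{eq:basic},
\[
\int_{I_s}R\lesssim\sqrt\nu\,A\Big(\int_{I_s}\|\nu\Delta\eta\|_2^2\Big)^{1/2}.
\]
So \eqref{eq:d4} yields $s\int_{I_s}R\lesssim\sqrt{\nu s}$, and \eqref{eq:d5} yields $s\int_{I_s}R\lesssim A^2$. By Lemma \ref{lem:domain}(a) and the Cauchy--Schwarz inequality, the left-hand sides of \eqref{eq:d2} and \eqref{eq:d3} are bounded by multiples of $(s\int_{I_s}R)^{1/2}$ and $\ell^{-1/2}(s\int_{I_s}R)^{1/2}$, respectively. The claims follow.
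\end{proof}

For bounded $g$ on $(0,T)\times\partial\Omega$ we define $\Sol g\in L^\infty(\Omega)$ by
\begin{align}\label{eq:S}
\int_\Omega\xi\,\Sol g=\int_0^T\!\!\int_{\partial\Omega}gj\qquad\text{for all }\xi\in C_c^\infty(\Omega).
\end{align}
In view of \eqref{eq:green}, $\Sol g$ is the value at time $T$ of the solution of $\LL h=0$ with boundary values $g$ and zero initial values. The last bound in \eqref{eq:basic} shows that $\Sol g$ is well defined and $\|\Sol g\|_\infty\le\|g\|_\infty$. Summing \eqref{eq:d2} over $s=2^{-k}T$, $k\ge1$, gives $\|\Sol g\|_1\lesssim\nu^{1/4}\|g\|_\infty$. Hence
\begin{align}\label{eq:bounded}
\|\Sol g\|_p\lesssim\nu^{\frac1{4p}}\|g\|_\infty\qquad\text{for }1\le p\le\infty.
\end{align}

\section{The linear problem}\label{sec:linear}

We now consider the vorticity equation with a given velocity,
\begin{align}\label{eq:vort}
\LL\omega=0\quad\text{in }(0,T)\times\Omega,\qquad\omega=\big((1+\iota)\kappa-\alpha\big)\,\bfu\cdot\bftau\quad\text{on }(0,T)\times\partial\Omega.
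\end{align}
The point of the following theorem is that its constant involves no bound for $\kappa$.

\begin{theorem}\label{thm:linear}
Assume \ref{H}, \eqref{eq:range} and $|\alpha|\le N$, and let
\begin{align}\label{eq:sigma}
0<\sigma<\frac14\Big(\beta-1+\frac1p\Big).
\end{align}
Then every solution $\omega\in C^\infty([0,T]\times\overline\Omega)$ of \eqref{eq:vort} satisfies
\[
\|\omega(T)\|_p\le\|\omega(0)\|_p+c\,\nu^\sigma .
\]
The constant $c$ depends only on $\beta$, $K$, $M$, $N$, $p$, $\sigma$ and an upper bound for $T$.
\end{theorem}

\begin{remark}
No relation between $\omega$ and $\curl\bfu$ is assumed, and no regularity of $\bfu$ in time enters the constant. It is essential, however, that the same field $\bfu$ appears in $\LL$ and in the boundary condition.
\end{remark}

The main step is an estimate for a single scale of the roughness. The maximum principle would only give the bound $\ell^{-1}$ in \eqref{eq:scale}.

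\begin{proposition}\label{prop:scale}
Assume \ref{H} and let $0<\ell\le\frac12$. Let $\varphi\in C^\infty(\overline\Omega)$ be harmonic with $|\varphi|\le1$ and $|\nabla\varphi|\le(\ell+\varrho)^{-1}$. Then for all $\varepsilon>0$ and $p\ge2$
\begin{align}\label{eq:scale}
\|\Sol(\bfu\cdot\nabla\varphi)\|_p\lesssim\ell^{\frac1p-1-\varepsilon}.
\end{align}
\end{proposition}

\begin{proof}
We regard $g=\bfu\cdot\nabla\varphi$ as a function on $[0,T]\times\overline\Omega$. It satisfies
\[
|g|\le M/\ell,\qquad\|g(t)\|_2\lesssim\ell^{-1/2}.
\]
Let $\xi\in C_c^\infty(\Omega)$ with $|\xi|\le1$, put $A=\|\xi\|_2$, and let $\eta$ and $j$ be as in Section \ref{sec:dual}. We first prove that
\begin{align}\label{eq:window}
\Big|\int_{T-2s}^{T-s}\!\!\int_{\partial\Omega}gj\Big|\lesssim1+\ell^{-\frac{1+\varepsilon}2}A\qquad\text{for }0<s\le T/2.
\end{align}

\emph{Step 1: The lifting.} Let $\chi\in C_c^\infty((T-2s,T-s))$ with $0\le\chi\le1$ and $\int|\chi'|\le2$. Let $\theta$ be the solution of
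\begin{align}\label{eq:theta}
\LL\theta=-\chi g\quad\text{in }(T-2s,T)\times\Omega,\qquad\theta=0\quad\text{on }\partial\Omega,\qquad\theta(T-2s)=0 .
\end{align}
It is smooth up to the boundary, since $\chi$ vanishes near $T-2s$. As $\varphi$ is harmonic and independent of time, $\LL(\theta+\chi\varphi)=\chi'\varphi$. The maximum principle gives $|\theta+\chi\varphi|\le3$, so that $|\theta|\le4$. The energy estimate for \eqref{eq:theta} gives
\begin{align}\label{eq:energy}
\nu\int_{T-2s}^T\|\nabla\theta\|_2^2\lesssim\Big(\int\chi\|g\|_2\dd t\Big)^2\lesssim\frac{s^2}\ell .
\end{align}
Now put $h=\nu\Delta\theta=\Dt\theta+\chi g$. Since $\Dt\theta=0$ on $\partial\Omega$, we have $h=\chi g$ there. Because $\Div\bfu=0$, every smooth $w$ satisfies
\[
\Delta\Dt w-\Dt\Delta w=2\Div\big(\bfeps(\bfu)\nabla w\big).
\]
For $w=\varphi$ this says $\Delta g=2\Div(\bfeps(\bfu)\nabla\varphi)$. Applying $\nu\Delta$ to \eqref{eq:theta} and using the identity also for $w=\theta$, we find
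\[
\LL h=-2\nu\Div\big(\bfeps(\bfu)\nabla(\theta+\chi\varphi)\big).
\]
We insert this in \eqref{eq:green}, integrate from $T-2s$ to some $t_1\in[T-s,T-s/2]$, and integrate by parts using $\eta=0$ on $\partial\Omega$. The result is
\begin{align}\label{eq:key}
\begin{aligned}
\int_{T-2s}^{T-s}\!\!\int_{\partial\Omega}\chi gj={}&-\nu\int_\Omega\nabla\theta(t_1)\cdot\nabla\eta(t_1)-2\nu\int_{T-2s}^{t_1}\!\int_\Omega\chi\,\bfeps(\bfu)\nabla\varphi\cdot\nabla\eta\\
&-2\nu\int_{T-2s}^{t_1}\!\int_\Omega\bfeps(\bfu)\nabla\theta\cdot\nabla\eta\;=:\;\mathrm I+\mathrm{II}+\mathrm{III}.
\end{aligned}
\end{align}

\emph{Step 2: The terms $\mathrm I$ and $\mathrm{II}$.} We choose $t_1$ such that $|\mathrm I|$ does not exceed its mean value over $[T-s,T-s/2]$. Then \eqref{eq:energy} and \eqref{eq:basic} give
\[
|\mathrm I|\le\frac2s\Big(\nu\int_{T-2s}^T\|\nabla\theta\|_2^2\Big)^{1/2}\Big(\nu\int_0^T\|\nabla\eta\|_2^2\Big)^{1/2}\lesssim\ell^{-1/2}A .
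\]
By \ref{H} and \eqref{eq:d3} we also have $|\mathrm{II}|\lesssim\ell^{-1/2}A$.

\emph{Step 3: The term $\mathrm{III}$.} We show that $q=\nu|\nabla\theta|^2$ exceeds the level $Q=\ell^{-1-\varepsilon}$ only by an amount controlled by the strain. Fix an integer $m\ge2/\varepsilon$ and set $W(y)=y^m/(Q^m+y^m)$. Then $0\le yW'\le mW$. Lemma \ref{lem:gradient} with $f=-\chi g$ yields
\[
\int_{I_s}\int_\Omega q^2W(q)\le c_0s+c_0\ell^{-2}\int_{I_s}\int_\Omega W(q).
\]
The part of the last integral where $q^2\ge2c_0\ell^{-2}$ can be absorbed on the left. Elsewhere $W(q)\le(q/Q)^m\lesssim\ell^{\varepsilon m}\le\ell^2$. Since $W(q)\ge\frac12$ for $q\ge Q$, we conclude that
\begin{align}\label{eq:excess}
\int_{I_s}\int_{\{q\ge Q\}}q^2\lesssim s .
\end{align}
We split $\mathrm{III}$ at the level $Q$. H\"older's inequality, \eqref{eq:basic}, \eqref{eq:excess} and \eqref{eq:d1} give
\begin{align*}
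|\mathrm{III}|&\le2\Big(\int_{I_s}\|\nabla\bfu\|_2^2\Big)^{1/2}\bigg[\sqrt Q\,A+\Big(\int_{I_s}\int_{\{q\ge Q\}}q^2\Big)^{1/4}\Big(\int_{I_s}\int_\Omega\nu^2|\nabla\eta|^4\Big)^{1/4}\bigg]\\
&\lesssim\ell^{-\frac{1+\varepsilon}2}A+1 .
\end{align*}
All these bounds are independent of $\chi$. Letting $\chi\uparrow1$ on $(T-2s,T-s)$ in \eqref{eq:key} proves \eqref{eq:window}.

\emph{Step 4: Summation.} The intervals $[T-2s,T-s]$ with $s=2^{-k}T$, $k\geq1$, tile $[0,T)$. By \eqref{eq:d2}, those with $s\le\ell^4$ contribute at most $c\,\ell^{-1}(\nu\ell^4)^{1/4}\le c$ to \eqref{eq:S}. There are at most $c\log(1/\ell)$ others, and to these we apply \eqref{eq:window}. Thus
\[
\Big|\int_\Omega\xi\,\Sol g\Big|\lesssim\log(1/\ell)\Big(1+\ell^{-\frac{1+\varepsilon}2}\|\xi\|_2\Big).
\]
By approximation this holds for all measurable $\xi$ with $|\xi|\le1$. We take $\xi=\ell\,\Sol g/M$. Then $X=\ell^{1/2}\|\Sol g\|_2$ satisfies $X^2\lesssim\log(1/\ell)(1+\ell^{-\varepsilon/2}X)$, whence $X\lesssim\ell^{-\varepsilon}$. This is \eqref{eq:scale} for $p=2$. The general case follows by interpolation with $\|\Sol g\|_\infty\le M/\ell$.
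\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
By \eqref{eq:kappa} and the tangency of $\bfu$, the boundary values of $\omega$ are $(1+\iota)\,\bfu\cdot\nabla\vartheta+g_0$, where $|g_0|\lesssim1$. By \eqref{eq:green}, for all $\xi\in C_c^\infty(\Omega)$,
\[
\int_\Omega\omega(T)\xi=\int_\Omega\omega(0)\eta(0)+\int_\Omega\xi\,\Sol\big((1+\iota)\,\bfu\cdot\nabla\vartheta+g_0\big).
\]
Since $\|\eta(0)\|_{p'}\le\|\xi\|_{p'}$, we obtain with \eqref{eq:bounded}
\begin{align}\label{eq:split}
\|\omega(T)\|_p\le\|\omega(0)\|_p+c\,\nu^{\frac1{4p}}+2\|\Sol(\bfu\cdot\nabla\vartheta)\|_p .
\end{align}
We decompose $\vartheta$ into scales. The function $\hat\vartheta=\arg\Phi'$ is harmonic in $\D$ and $|\nabla\hat\vartheta|\lesssim(1-|z|)^{\beta-1}$. Hence $|\nabla^2\hat\vartheta|\lesssim(1-|z|)^{\beta-2}$. For $0<\ell\le\frac12$ define the harmonic functions
\[
\vartheta_\ell=\hat\vartheta\big((1-\ell)\Psi\big),\qquad\varphi_\ell=\vartheta_{\ell/2}-\vartheta_\ell .
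\]
Since $1-(1-\ell)|\Psi|$ is comparable with $\ell+\varrho$, the mean value theorem gives
\[
|\nabla\vartheta_\ell|\lesssim\ell^{\beta-1},\qquad|\varphi_\ell|\lesssim\ell^\beta,\qquad|\nabla\varphi_\ell|\lesssim\ell(\ell+\varrho)^{\beta-2}\le\ell^\beta(\ell+\varrho)^{-1}.
\]
So Proposition \ref{prop:scale} applies to $\varphi_\ell/(c\ell^\beta)$. As $\Omega$ is smooth, $\vartheta=\vartheta_\ell+\sum_{k\ge0}\varphi_{2^{-k}\ell}$ with convergence in $C^1(\overline\Omega)$. Put $\mu=\beta-1+\frac1p$ and $\varepsilon=\mu-4\sigma\in(0,\mu)$. We use \eqref{eq:bounded} for $\vartheta_\ell$ and \eqref{eq:scale} for the remaining terms:
\[
\|\Sol(\bfu\cdot\nabla\vartheta)\|_p\lesssim\nu^{\frac1{4p}}\ell^{\beta-1}+\sum_{k\ge0}(2^{-k}\ell)^{\mu-\varepsilon}\lesssim\nu^{\frac1{4p}}\ell^{\beta-1}+\ell^{4\sigma}.
\]
For $\ell=\frac12\nu^{1/4}$ the right-hand side is at most $c\,\nu^\sigma$. Since $\sigma<\frac1{4p}$, the claim follows from \eqref{eq:split}.
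\end{proof}

\section{The nonlinear problem}\label{sec:nonlinear}

We return to \eqref{eq:NS}, \eqref{eq:navier} and no longer assume that $\Omega$ is smooth. We start with the uniform estimate.

\begin{theorem}\label{thm:uniform}
Let $\beta$, $p$ and $\sigma$ satisfy \eqref{eq:range} and \eqref{eq:sigma}, let $\Omega\in\CC(\beta,K)$ and $T>0$. Suppose that $0\le\alpha\le N$ is measurable and that $\bfu_0\in L^2_{\Div}(\Omega)$ with $\|\omega_0\|_p\le N$. There are $\nu_0\in(0,1]$ and $c>0$, depending only on $\beta$, $p$, $\sigma$, $K$, $N$ and $T$, such that for $0<\nu\le\nu_0$ the weak solution of \eqref{eq:NS}, \eqref{eq:navier} satisfies
\begin{align}\label{eq:uniform}
\|\omega^\nu(t)\|_p\le\|\omega_0\|_p+c\,\nu^\sigma,\qquad\|\bfu^\nu(t)\|_{1,p}\le c\qquad\text{for all }t\in[0,T].
\end{align}
\end{theorem}

\begin{remark}
The time $T$ and the size of the data are arbitrary. The initial velocity need not satisfy the second condition in \eqref{eq:navier}, and $\alpha$ may depend on $\nu$ within the bound $N$.
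\end{remark}

\begin{proof}
By \eqref{eq:divcurl} it suffices to prove the first estimate.

\emph{Step 1: Smooth data.} Suppose that $\Omega$, $\alpha$ and $\bfu_0$ are smooth and that $\bfu_0$ satisfies \eqref{eq:navier}. Then $\omega^\nu\in C([0,T];L^p(\Omega))$, and for $t>0$ it is a smooth solution of \eqref{eq:vort} with $\bfu=\bfu^\nu$. Let $T_*\in(0,T]$ be maximal with $\|\omega^\nu(t)\|_p\le N+1$ on $[0,T_*]$. By \eqref{eq:divcurl}, assumption \ref{H} holds on every interval $[t_0,t]\subset(0,T_*]$, with $M$ depending only on $\beta$, $p$, $K$ and $N$. We apply Theorem \ref{thm:linear} on $[t_0,t]$ and let $t_0\to0$. This gives
\[
\|\omega^\nu(t)\|_p\le\|\omega_0\|_p+c\,\nu^\sigma\qquad\text{for }0\le t\le T_* .
\]
Choose $\nu_0$ with $c\,\nu_0^\sigma\le\frac12$. Then the right-hand side is at most $N+\frac12$, so $T_*=T$ by continuity.

\emph{Step 2: Approximation.} Fix $\nu$. Let $\Phi_m(z)=\Phi(r_mz)$ with $\frac12\le r_m<1$ and $r_m\to1$. The domains $\Omega_m=\Phi_m(\D)\subset\Omega$ are smooth and belong to $\CC(\beta,K+1)$. Choose smooth $\alpha_m$ on $\partial\Omega_m$ with $0\le\alpha_m\le N$ and $\alpha_m\circ\Phi_m\to\alpha\circ\Phi$ almost everywhere on $\partial\D$.

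Next choose $\psi_m\in C^\infty(\overline{\Omega_m})$, vanishing on $\partial\Omega_m$, with $\|\Delta\psi_m-\omega_0\|_{L^p(\Omega_m)}\le1/(2m)$. We make this function compatible with the boundary condition, as in \cite{CMR,LNP}. Let $d$ be the distance to $\partial\Omega_m$, let $b$ be smooth, and let $\zeta\in C_c^\infty(\R)$ equal $1$ near $0$. Adding $b\,d^2\zeta(d/\delta)$ to $\psi_m$ leaves $\nabla\psi_m$ unchanged on $\partial\Omega_m$ and changes $\Delta\psi_m$ there by $2b$. For fixed $m$ and $b$ the added function tends to $0$ in $W^{2,p}(\Omega_m)$ as $\delta\to0$. So we can arrange that $\bfu_{0,m}=\nabla^\perp\psi_m$ satisfies \eqref{eq:wall} with friction $\alpha_m$, and that $\|\curl\bfu_{0,m}-\omega_0\|_{L^p(\Omega_m)}\le1/m$.

Step 1, with $K+1$ and $N+1$ in place of $K$ and $N$, applies to the corresponding solutions in $\Omega_m$. By Lemma \ref{lem:compact} a subsequence converges to a weak solution in $\Omega$ with initial value $\bfu_0$. By uniqueness the limit is $\bfu^\nu$. The estimate persists by weak lower semicontinuity of the norm.
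\end{proof}

We now come to the inviscid limit.

\begin{theorem}\label{thm:limit}
Let $\Omega\subset\R^2$ be a bounded simply connected $C^{1,\beta}$-domain and assume \eqref{eq:range}. Let $T>0$, $0\le\alpha\in L^\infty(\partial\Omega)$ and $\bfu_0\in L^2_{\Div}(\Omega)$ with $\omega_0\in L^p(\Omega)$. Every sequence $\nu\to0$ has a subsequence along which
\[
\sup_{0\le t\le T}\|\bfu^\nu(t)-\bfu(t)\|_{W^{1,p}(\Omega)}\to0 .
\]
Here $\bfu\in C([0,T];W^{1,p}(\Omega))$ is a weak solution of the Euler equations with $\bfu(0)=\bfu_0$, and $\curl\bfu(t)$ has the same distribution function as $\omega_0$ for every $t$. If $\omega_0\in L^\infty(\Omega)$, the whole family converges to the unique weak solution with bounded vorticity.
\end{theorem}

\begin{remark}
In particular, the velocity converges uniformly up to the boundary. The last sentence of the theorem is the only place where we use the result of \cite{AN}: in a bounded simply connected $C^{1,\beta}$-domain with $\beta>\frac12$, weak solutions of the Euler equations with bounded vorticity are determined by their initial values. We do not obtain a rate for $\bfu^\nu-\bfu$.
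\end{remark}

The domain may also vary with the viscosity.

\begin{theorem}\label{thm:joint}
Assume \eqref{eq:range}. Let $\Omega_m=\Phi_m(\D)$ and $\Omega=\Phi(\D)$ be as in Definition \ref{def:class}, with the same $\beta$ and $K$, and let $\Phi_m\to\Phi$ uniformly. Let $\bfu_m$ be the weak solutions in $\Omega_m$ with viscosities $\nu_m\to0$, friction coefficients $0\le\alpha_m\le N$ and initial vorticities $\omega_{0,m}$, where $\omega_{0,m}\circ\Phi_m\to\omega_0\circ\Phi$ in $L^p(\D)$. Then, along a subsequence,
\[
\sup_{0\le t\le T}\|\bfu_m(t)\circ\Phi_m-\bfu(t)\circ\Phi\|_{W^{1,p}(\D)}\to0,
\]
with $\bfu$ as in Theorem \ref{thm:limit}. If $\omega_0\in L^\infty(\Omega)$, the whole sequence converges.
\end{theorem}

\begin{remark}
An example is $\Phi_m(z)=z+m^{-1-\beta}z^m$, $m\ge2$, a disc with corrugations of wavelength comparable to $\varepsilon=1/m$ and amplitude $\varepsilon^{1+\beta}$. This is the scaling of \cite{GLNR}. For $\beta>\frac12$ the limit is the Euler flow in the disc, for any sequence $\nu_m\to0$.
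\end{remark}

\begin{proof}[Proof of Theorems \ref{thm:limit} and \ref{thm:joint}]
The first theorem is the case $\Phi_m=\Phi$ of the second, by Lemma \ref{lem:domain}(b). Theorem \ref{thm:uniform} applies for large $m$. So Lemma \ref{lem:compact} provides a subsequence and a weak solution $\bfu$ of the Euler equations with $\bfu(0)=\bfu_0$. It is continuous on $[0,T]\times\overline\Omega$ and bounded in $W^{1,p}(\Omega)$. Its vorticity $\omega$ is weakly continuous in $L^p(\Omega)$ and solves $\partial_t\omega+\Div(\omega\bfu)=0$ in distributions.

Since $p\ge p'$, the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} shows that $\omega$ is a renormalised solution. That is, for $G\in C^1(\R)$ with $G$ and $G'$ bounded, $\zeta\in C^1_c(\Omega)$ and $t\in[0,T]$,
\[
\int_\Omega\big(G(\omega(t))-G(\omega_0)\big)\zeta=\int_0^t\!\!\int_\Omega G(\omega)\,\bfu\cdot\nabla\zeta .
\]
Let $\zeta=\zeta_0(\varrho/\delta)$, where $\zeta_0$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. The right-hand side is at most $c\sup_{\{\varrho\le\delta\}}|\bfu\cdot\nabla\varrho|$. This tends to $0$ with $\delta$, because $\bfu\cdot\nabla\varrho$ is continuous near $\partial\Omega$ and vanishes on $\partial\Omega$. Hence $\omega(t)$ has the same distribution function as $\omega_0$. In particular $\|\omega(t)\|_p=\|\omega_0\|_p$, and so $\omega\in C([0,T];L^p(\Omega))$.

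Strong convergence now follows from uniform convexity, as in the case without boundary \cite{NSW}. Let $t_m\to t$. By Lemma \ref{lem:compact} we have $\omega_m(t_m)\circ\Phi_m\rightharpoonup\omega(t)\circ\Phi$ in $L^p(\D)$. By \eqref{eq:uniform},
\[
\limsup_{m\to\infty}\|\omega_m(t_m)\|_{L^p(\Omega_m)}\le\|\omega_0\|_p=\|\omega(t)\|_p .
\]
The Jacobians $|\Phi_m'|^2$ converge uniformly to $|\Phi'|^2$. So the convergence is strong in $L^p(\D,|\Phi'|^2\dd x)$. As $t_m$ was arbitrary and $\omega$ is continuous, $\omega_m\circ\Phi_m\to\omega\circ\Phi$ in $L^p(\D)$ uniformly in time. By the Calder\'on--Zygmund estimate the pulled-back stream functions converge in $W^{2,p}(\D)$ uniformly in time. Now \eqref{eq:pull} gives the convergence of the velocities.

If $\omega_0$ is bounded, then $\|\omega(t)\|_\infty=\|\omega_0\|_\infty$ for every limit obtained in this way. By \cite{AN} all these limits coincide, and the whole sequence converges.
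\end{proof}

\appendix
\section{Varying domains}\label{sec:app}

Tangent fields in different domains are compared through their stream functions.

\begin{lemma}\label{lem:compact}
Assume \eqref{eq:range}. Let $\Omega_m=\Phi_m(\D)$ and $\Omega=\Phi(\D)$ be as in Definition \ref{def:class}, with the same $\beta$ and $K$, and let $\Phi_m\to\Phi$ uniformly. Let $\bfu_m$ be weak solutions in $\Omega_m$ with viscosities $\nu_m\to\nu\ge0$ and friction coefficients $0\le\alpha_m\le N$. Suppose that
\[
\sup_m\sup_{0\le t\le T}\|\omega_m(t)\|_{L^p(\Omega_m)}<\infty .
\]
Then there are a subsequence, a coefficient $\alpha$ with $\alpha_m\circ\Phi_m\rightharpoonup^*\alpha\circ\Phi$ in $L^\infty(\partial\D)$, and a weak solution $\bfu$ in $\Omega$ with viscosity $\nu$ and friction $\alpha$, with the following properties. The fields $\bfu_m\circ\Phi_m$ converge to $\bfu\circ\Phi$ uniformly on $[0,T]\times\overline\D$, and $\omega_m(t_m)\circ\Phi_m\rightharpoonup\omega(t)\circ\Phi$ in $L^p(\D)$ whenever $t_m\to t$.
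\end{lemma}

\begin{proof}
The derivatives $\Phi_m'$ are bounded in $C^\beta(\overline\D)$, so they converge uniformly to $\Phi'$. Moreover, $\Phi_m''\to\Phi''$ locally uniformly, with the majorant $K(1-|z|)^{\beta-1}\in L^p(\D)$. Hence $\Phi_m'\to\Phi'$ in $W^{1,p}(\D)$. For a function $\hat\zeta$ on $\D$ the chain rule gives
\begin{align}\label{eq:pull}
\big(\nabla^\perp(\hat\zeta\circ\Phi_m^{-1})\big)\circ\Phi_m=\mathbf A_m\nabla\hat\zeta,
\end{align}
where the matrix $\mathbf A_m$ is a smooth function of $\Phi_m'\neq0$. Thus $\mathbf A_m$ converges in $W^{1,p}(\D)$ to the matrix $\mathbf A$ associated with $\Phi$. Since $p>2$, multiplication by $W^{1,p}(\D)$ acts continuously on $W^{1,2}(\D)$ and on $W^{1,p}(\D)$.

By Lemma \ref{lem:domain}(b), every $\bfphi\in V(\Omega)$ has the form $\nabla^\perp(\hat\zeta\circ\Phi^{-1})$ with $\hat\zeta\in W^{2,2}\cap W^{1,2}_0(\D)$. The fields $\bfphi_m=\nabla^\perp(\hat\zeta\circ\Phi_m^{-1})$ belong to $V(\Omega_m)$, and $\bfphi_m\circ\Phi_m\to\bfphi\circ\Phi$ in $W^{1,2}(\D)$. Write $\bfu_m=\nabla^\perp(\hat\psi_m\circ\Phi_m^{-1})$ with $\hat\psi_m=0$ on $\partial\D$. Then $\hat\psi_m(t)$ is bounded in $W^{2,p}(\D)$ uniformly in $m$ and $t$. By conformal invariance and \eqref{eq:weak}, the functions
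\[
t\mapsto\int_\D\nabla\hat\psi_m(t)\cdot\nabla\hat\zeta=\int_{\Omega_m}\bfu_m(t)\cdot\bfphi_m
\]
are Lipschitz uniformly in $m$. The embedding $W^{2,p}(\D)\subset C^1(\overline\D)$ is compact. So the Arzel\`a--Ascoli theorem gives a subsequence with $\hat\psi_m\to\hat\psi$ in $C([0,T];C^1(\overline\D))$. Consequently $\hat\psi_m(t_m)\rightharpoonup\hat\psi(t)$ in $W^{2,p}(\D)$ whenever $t_m\to t$.

Put $\bfu=\nabla^\perp(\hat\psi\circ\Phi^{-1})$. The asserted convergences follow from \eqref{eq:pull} and $\Delta\hat\psi_m=|\Phi_m'|^2\,\omega_m\circ\Phi_m$. Finally, we write \eqref{eq:weak} for $\bfu_m$ and $\bfphi_m$ and change variables to $\D$. Each term contains at most one weakly convergent factor, namely $\nabla\bfu_m$ or $\alpha_m$, and all other factors converge strongly. Hence $\bfu$ satisfies \eqref{eq:weak}.
\end{proof}

\end{document}
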